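# Ground-state energy of a dilute dipolar Fermi gas: proof of the second-order formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove matching upper and lower bounds on the ground-state energy of a 3-d homogeneous dipolar Fermi gas at low density. The fermions have a repulsive core, hard or soft, which is sufficiently large compared with the dipolar length. In the thermodynamic limit the leading interaction energy density is $-1.8514\ldots\,md^4n^{7/3}/\hbar^2$, independent of the core. The coefficient is given in closed form, and its correlation part is $1.5050\ldots$ instead of the earlier Monte Carlo value $0.66$. We also prove that the momentum distribution of the true ground state has the deformation predicted by Hartree-Fock theory.

## I. Introduction

Degenerate dipolar Fermi gases are now made from magnetic atoms and from polar molecules, and a deformed Fermi surface has been observed in both [1,2]. This deformation was predicted in the Hartree-Fock (HF) approximation [3,4]. Liu and Yin [5], following Kohn and Luttinger [6], added the Brueckner-Goldstone (BG) term and found a correlation energy of the same order as the HF interaction energy. Krieg *et al.* [7] later computed the second-order self-energy numerically and obtained a correction to the chemical potential almost twice as large. Both calculations assume a normal Fermi liquid and give no bound on the omitted terms.

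Rigorous low-density expansions are known for repulsive short-range forces. They include the Huang-Yang formula for spin-1/2 fermions [8,9] and the $p$-wave term for polarized fermions [10]. The second-order energy has also been studied rigorously in a mean-field scaling [11]. These results do not cover the dipolar interaction, which is partly attractive, is not integrable at large distances, and moves the Fermi surface. Here we prove that second-order theory gives the true ground-state energy of the dilute dipolar gas, with an explicit power-law error. To our knowledge this had not been proved before. No assumption is made about the phase of the system.

In Sec. II we evaluate the second-order energy exactly and state the theorem. Large momenta are eliminated in Sec. III, and the remaining problem is solved in Sec. IV. The two bounds are completed in Sec. V, and Sec. VI concludes.

## II. A dilute dipolar Fermi gas

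We place $N$ identical fermions in a periodic cube of side $L$, with
$$H=\sum_i\frac{p_i^2}{2m}+\sum_{i<j}v(x_i-x_j).$$
Outside a core of radius $r_c$ the interaction is
$$v(x)=\frac1{L^3}\sum_{q\ne0}4\pi d^2\,(\hat q\cdot D\hat q)\,e^{iq\cdot x},\qquad |x|>r_c. \tag{1}$$
Here $D$ is a real symmetric matrix with ${\rm tr}\,D=0$ and ${\rm tr}\,D^2=2/3$. The choice $D=\hat z\hat z-1/3$ gives the polarized dipoles of Ref. [5]. Other choices give the reversed and biaxial interactions of Ref. [2].

Without a core, $H$ is unbounded below. For $|x|\le r_c$ we let $v$ be any even measurable function with values in $[C_0d^2/r_c^3,+\infty]$, where $C_0$ is a numerical constant fixed in Sec. III. Hard spheres are included.

Let $a_d=md^2/\hbar^2$ and $k_F=(6\pi^2n)^{1/3}$. Except in final formulas we use units $\hbar^2/2m=k_F=1$. Then $n=1/6\pi^2$, the coupling $d^2$ becomes $\lambda=2k_Fa_d$, and the core radius becomes $R=k_Fr_c$.

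We first recall the HF result [4]. The exchange self-energy of the unit ball is
$$\Sigma_D(k)=-4\pi\lambda\int_{|k-q|<1}\frac{d^3q}{(2\pi)^3}\,\hat q\cdot D\hat q .$$
For $|k|=1$, averaging $q$ around the axis $k$ gives
$$\Sigma_D(k)=-\frac\lambda\pi\,k\cdot Dk\int_0^1\frac{8t^3}3P_2(t)\,dt=-\kappa\,k\cdot Dk,\qquad\kappa=\frac\lambda{3\pi}. \tag{2}$$
We therefore take as Fermi sea the ellipsoid
$$\varepsilon(k)\equiv k\cdot Mk\le1,\qquad M=e^{-\kappa D},\qquad\det M=1 .$$
Its kinetic energy density is ${\rm tr}\,M^{-1}/30\pi^2$. Its exchange energy density is $-2\pi\lambda n^2$ times the angular average of $(\hat q\cdot De^{\kappa D}\hat q)/(\hat q\cdot e^{\kappa D}\hat q)$, and this average is $2\kappa/15+O(\kappa^2)$. Up to $O(\lambda^3)$ the sum is
$$\mathcal E_{HF}=\frac1{10\pi^2}-\frac{\lambda^2}{810\pi^4}. \tag{3}$$

The BG energy density is
$$\mathcal E_{BG}=-\frac14\int\frac{d^3k_1d^3k_2d^3k_3}{(2\pi)^9}\,\frac{[V_0(q)-V_0(q')]^2}{\Delta}\,f_1f_2\bar f_3\bar f_4 . \tag{4}$$
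Here $f_i=1-\bar f_i=\theta(1-|k_i|)$, and
$$k_4=k_1+k_2-k_3,\quad q=k_1-k_3,\quad q'=k_2-k_3,\quad \Delta=k_3^2+k_4^2-k_1^2-k_2^2=2q\cdot q'.$$
We have set $V_0(q)=4\pi\lambda(1+\hat q\cdot D\hat q)$. The added constant cancels in Eq. (4) and makes $V_0$ positive.

The integral does not depend on the orientation of $D$. Averaging over orientations replaces the numerator by $(64\pi^2\lambda^2/15)[1-(\hat q\cdot\hat q')^2]$, so
$$\mathcal E_{BG}=-\frac{\lambda^2I}{480\pi^7},\qquad I=\int f_1f_2\bar f_3\bar f_4\Big[\frac1\Delta-\frac{q\cdot q'}{2q^2q'^2}\Big].$$
We add and subtract $s_0=(q^{-2}+q'^{-2})/4$ and use
$$\frac{q\cdot q'}{2q^2q'^2}=s_0-\frac{|k_1-k_2|^2}{4q^2q'^2}.$$
In the second term of $I$ we expand $\bar f_3\bar f_4=1-f_3-f_4+f_3f_4$, as is done for iterated pion exchange [12]. The $f_3f_4$ part is odd under $(1,2)\leftrightarrow(3,4)$ and vanishes. The $f_3$ and $f_4$ parts are equal. Thus $I=-I_1+I_2+I_3$, with the following three convergent integrals.

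The first is the Huang-Yang integral [8,9],
$$I_1=\int f_1f_2\Big[s_0-\frac{\bar f_3\bar f_4}\Delta\Big]=\frac{32\pi^3}{105}(11-2\ln2).$$
For the second we use $\int d^3k_3/q^2q'^2=\pi^3/|k_1-k_2|$ and the mean distance $36/35$ between two points of the unit ball:
$$I_2=\int f_1f_2\frac{|k_1-k_2|^2}{4q^2q'^2}=\frac{16\pi^5}{35}.$$
The third is
$$I_3=\int f_1f_2f_3\frac{q\cdot q'}{q^2q'^2}=\int_{|k|<1}|F(k)|^2d^3k,\qquad F(k)=\int_{|k'|<1}\frac{k-k'}{|k-k'|^2}\,d^3k' .$$
With $\ell=\ln[(1+k)/(1-k)]$ we have $\nabla\cdot F=2\pi[1+(1-k^2)\ell/2k]$, and hence
$$|F|=\frac\pi{4k^2}\big[2k(1+k^2)-(1-k^2)^2\ell\big].$$
We expand the square and integrate the $\ell^2$ term by parts. The integrals of $\ell$ over $[0,1]$ with weights $k^{-1},(1+k)^{-1},k,k^3,k^5$ are $\pi^2/4,\ \pi^2/12,\ 1,\ 2/3,\ 23/45$. They give
$$I_3=\frac{\pi^3}4\Big[\frac{112}{15}+\Big(\frac{208}{45}-\pi^2\Big)+\Big(\frac{176}{45}-\frac{23\pi^2}{105}\Big)\Big]=4\pi^3-\frac{32\pi^5}{105}.$$
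Therefore
$$\mathcal E_{BG}=-\frac{17+4\pi^2+16\ln2}{12600\,\pi^4}\,\lambda^2 . \tag{5}$$
In ordinary units this is $-1.5050\ldots\,md^4n^{7/3}/\hbar^2$. The total $\mathcal E=\mathcal E_{HF}+\mathcal E_{BG}$ is
$$\mathcal E(n)=\frac{\hbar^2}m\Big[\frac3{10}(6\pi^2)^{2/3}n^{5/3}-C_2\,a_d^2\,n^{7/3}\Big],$$
$$C_2=(6\pi^2)^{1/3}\,\frac{293+36\pi^2+144\ln2}{1575}=1.8514\ldots \tag{6}$$

Our main result is that Eq. (6) describes the true ground state.

**Theorem.** *There is a numerical constant $c_0>0$ with the following property. Fix $0<a_d/r_c\le c_0$, let $k_Fa_d$ be sufficiently small, and let $L\to\infty$ with $N/L^3\to n$. Then the ground-state energy $E$ of $H$ satisfies*
$$\limsup\Big|\frac E{L^3}-\mathcal E(n)\Big|\le C\,\frac{\hbar^2}m\,a_d^2\,n^{7/3}\,(k_Fa_d)^{1/15}. \tag{7}$$
*The occupation numbers of any ground state satisfy*
$$\limsup\frac1N\sum_k\big|\langle a_k^\dagger a_k\rangle-\theta(k_F^2-k\cdot Mk)\big|\le C\,(k_Fa_d)^{31/30}. \tag{8}$$
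*The constant $C$ depends only on $a_d/r_c$.*

The ellipsoid and the Fermi ball differ by a fraction of order $k_Fa_d$ of their volume. This exceeds the error in Eq. (8), so the deformation is a property of the exact ground state.

The correlation coefficient $1.5050$ replaces the value $0.66$ obtained in Ref. [5] for the same integral. As an independent check, the derivative of Eq. (6) gives, with $u=4k_Fa_d/3\pi$,
$$\frac{\mu}{E_F}=1-\frac{293+36\pi^2+144\ln2}{3600}\,u^2=1-0.2078\,u^2 .$$
This agrees with the numerical result $1-0.21u^2$ of Ref. [7]. Extrapolating Eq. (6) would place the mechanical collapse at $0.824\,a_d^{-3}$ instead of $2.04\,a_d^{-3}$ [5], but that density is outside the range of the theorem.

## III. Fermions with large momenta

We use the parameters
$$K=\lambda^{-1/15},\qquad\Lambda=\lambda^{-1},\qquad\Gamma=|\ln\lambda|,\qquad\omega=\lambda^2/K .$$
The permitted error in the energy is $O(\omega L^3)$. Throughout, $\lambda$ is small, $R$ is proportional to $\lambda$, and $L$ is large depending on $\lambda$. The symbol $\lesssim$ allows a constant depending only on $a_d/r_c$.

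We write $T$ for the kinetic energy and $\psi(x)$ for the field operator. We often use $\|\sum_k\alpha_ka_k\|^2=\sum_k|\alpha_k|^2$. In particular, a field restricted to $|k|\le p$ has norm $\lesssim p^{3/2}$.

We decompose the interaction into positive-definite pieces of finite range, in the manner of Ref. [13]. Fix a real radial $\phi\in C_c^\infty(|x|<1/2)$ with $\int_0^\infty t\hat\phi(t)^2dt=1$, and put $\chi(r)=\int_r^\infty t\hat\phi(t)^2dt$. The function $u_s(x)=s^{-3}u_1(x/s)$ with Fourier transform
$$\hat u_s(q)=4\pi s^2\,q\cdot(1+D)q\ \hat\phi(s|q|)^2\ge0$$
is supported in $|x|<s$. Let $w_{r,r'}=\lambda\int_r^{r'}u_s\,ds/s$, with each $u_s$ periodized. Its Fourier coefficients are
$$V_{r,r'}(q)=V_0(q)\,[\chi(r|q|)-\chi(r'|q|)],\qquad V_{r,r'}(0)=0 .$$
Write $W_{r,r'}=\sum_{i<j}w_{r,r'}(x_i-x_j)$.

The series (1) equals $w_{0,\infty}-4\pi\lambda\delta(x)+4\pi\lambda/L^3$, and scales $s<R$ do not reach outside the core. Also $|w_{R,\infty}|$ is at most a numerical multiple of $\lambda/R^3$. For a suitable $C_0$ we thus have
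$$v\ge w_{R,\infty}+4\pi\lambda/L^3,\qquad\text{with equality for }|x|>R. \tag{9}$$
Positive definiteness gives $W_{\Lambda,\infty}\ge-Nw_{\Lambda,\infty}(0)/2\ge-C\lambda^4N$. From now on $w,V,W$ without indices refer to the range $(R,\Lambda)$, so that $\|w\|_1\lesssim\lambda\Gamma$. With $E_b=2\pi\lambda N(N-1)/L^3$,
$$H\ge T+W+E_b-C\lambda^4N. \tag{10}$$

The first lemma combines Onsager's positivity argument with a nearest-neighbor inequality of Dyson-Lenard type [14].

**Lemma 1.** *If $c_0$ is small enough, then $W\ge-T/4$ for any number of fermions.*

*Proof.* Let $Z_s$ count the particles that have a neighbor within distance $s$. The other particles do not feel $u_s$, so positive definiteness gives
$$\sum_{i<j}u_s(x_i-x_j)\ge-\tfrac12u_s(0)Z_s .$$
We have $\langle Z_s\rangle=\int dx\,\|\Theta_x\psi(x)\Psi\|^2$, where $\Theta_x$ projects onto configurations with a particle within $s$ of $x$. Split $\psi=\psi'+\psi''$ into $|k|\le1/s$ and $|k|>1/s$. Since $\Theta_x\le1$, the contribution of $\psi''$ is at most $s^2\langle T\rangle$.

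For $\psi'$ we use $\Theta_x\le\int_{|z|<s}\psi^\dagger(x+z)\psi(x+z)\,dz$ and
$$\psi(x+z)\psi'(x)=-\psi'(x)\,[\psi(x+z)-\psi'(x)].$$
Here $\|\psi'\|^2\le Cs^{-3}$, and $\int dx\,\|[\psi(x+z)-\psi'(x)]\Psi\|^2\le s^2\langle T\rangle$ by Plancherel's theorem. Hence $Z_s\le Cs^2T$. Integration over $s$ gives $W\ge-C(\lambda/R)T$ with a numerical $C$, and $\lambda/R\le2c_0$. ∎

We call momenta $|k|\le K$ low ($<$) and the others high ($>$). Let $W_<$ be the part of
$$W=\tfrac12\iint w(x-y)\,\psi^\dagger(x)\psi^\dagger(y)\psi(y)\psi(x)$$
in which all four fields are low. Let $\psi_0$ be the field restricted to $|k|\le2$, and let $N_1$ count the particles with $2<|k|\le K$.

**Lemma 2.** $\ W\ge W_<-\tfrac12T_>-C\lambda K^3N_1-C\omega L^3$.

*Proof.* The term with four high fields is at least $-T_>/4$, by Lemma 1 restricted to the high modes. Up to taking the adjoint, every mixed term has at least one high creation operator and a low annihilation operator. We place the latter at $y$.

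Use a smooth dyadic partition to write $w=\sum_pw_p$, with $\hat w_p$ supported in $p/2\le|q|\le2p$. The explicit form of $V$ and scaling give
$$\|w_p\|_1+p\,\big\||z|w_p\big\|_1\lesssim\lambda\min\{1,(p\Lambda)^2,(pR)^{-2}\}. \tag{11}$$
Put $\bar p=\max(p,K)$. In the term containing $w_p$, momentum conservation restricts the particle created at $y$ to $|k|\le3\bar p$. If $p>4K$, it also restricts it to $|k|\ge p/4$. Let $\psi_\beta^\dagger$ be this restricted field, and let $\psi_\alpha^\dagger$ be the creation operator at $x$. We claim that
$$\int dx\,\|\psi_\beta(x+z)\psi_\alpha(x)\Psi\|^2\lesssim\bar p\,\langle T_>\rangle. \tag{12}$$

For $p\le4K$, one of the two fields is high and the other has norm $\lesssim K^{3/2}$. Equation (12) follows from $N_>\le T_>/K^2$. For $p>4K$, split $\psi_\alpha$ at $|k|=p$. In each of the two parts, one field has norm $\lesssim p^{3/2}$ and the other contains only momenta $|k|\ge p/4>K$. This gives $p^3\langle T_>\rangle/p^2$, as claimed.

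Now consider the two annihilation operators. The part $\psi_0(x+z)\psi_0(x)$ has norm $\lesssim|z|$, because $\psi_0(x)^2=0$. It can produce a high particle only if $p\ge K/4$. In every other part, one field is low and the other has $|k|>2$. The integral corresponding to Eq. (12) is then $\lesssim K^3\langle N_1+N_>\rangle$.

By the Cauchy-Schwarz inequality, the mixed terms are bounded by a constant times
$$\langle T_>\rangle^{1/2}\Big[K^{3/2}\langle N_1+N_>\rangle^{1/2}\sum_p\bar p^{1/2}\|w_p\|_1+L^{3/2}\sum_{p\ge K/4}\bar p^{1/2}\big\||z|w_p\big\|_1\Big].$$
By Eq. (11), the first sum is $\lesssim\lambda(\Gamma K^{1/2}+R^{-1/2})\lesssim\lambda^{1/2}$, and the second is $\lesssim\lambda K^{-1/2}$. The mixed terms are therefore bounded by
$$\tfrac18\langle T_>\rangle+C\lambda K^3\langle N_1+N_>\rangle+C\omega L^3 .$$
Finally, $C\lambda K^3N_>\le T_>/8$. ∎

## IV. Fermions with small momenta

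We now work in the finite-dimensional Fock space of the low modes. Let $\mathcal F$ consist of $N$ momenta with the lowest $\varepsilon(k)$, and let $\varepsilon_F\to1$ be the largest of these values. Let $\Omega$ be the corresponding Slater determinant. As in Refs. [9,15], we pass to particles and holes:
$$c_k=a_k\ \ (k\notin\mathcal F),\qquad c_k=a_k^\dagger\ \ (k\in\mathcal F),\qquad\psi_<=b+h^\dagger .$$
The fields $b$ and $h$ annihilate particles and holes, with $\|b\|\lesssim K^{3/2}$ and $\|h\|\lesssim1$. Define
$$e_k=|\varepsilon(k)-\varepsilon_F|,\qquad H_0=\sum_ke_kc_k^\dagger c_k,\qquad\mathcal N=\sum_kc_k^\dagger c_k .$$
For $\delta\ge\lambda/K$, counting lattice points gives
$$L^{-3}\#\{k:e_k\le\delta\}\lesssim\delta+\delta^{3/2}. \tag{13}$$
In particular, $\mathcal N\le H_0/\lambda+C\lambda L^3$.

By Wick's theorem, $W_<$ is the sum of a constant, a one-body term with coefficient $\Sigma(k)=-L^{-3}\sum_{k'\in\mathcal F}V(k-k')$, and a normal-ordered quartic term $Q$. For $|q|\lesssim K$,
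$$|V(q)-V_0(q)|\lesssim\lambda R^2q^2+\lambda\chi(\Lambda|q|). \tag{14}$$
The ellipsoid differs from the ball by a volume $O(\lambda)$. Hence $\Sigma(k)=-4\pi\lambda n+\Sigma_D(k)+O(\lambda^2)$.

The function $\Sigma_D$ has Lipschitz constant $O(\lambda)$, since it integrates a function of size $O(\lambda)$ over a translated ball. With $\mu_0=\varepsilon_F-4\pi\lambda n$, Eq. (2) then gives
$$k^2+\Sigma(k)-\mu_0=\varepsilon(k)-\varepsilon_F+O(\lambda e_k+\lambda^2).$$
In the energy of $\Omega$, the isotropic part of the exchange term cancels $E_b$. What remains is $L^3[\mathcal E_{HF}+O(\lambda^3)]$. We obtain the two-sided operator estimate
$$T_<+W_<+E_b-\mu_0(N_<-N)=\mathcal E_{HF}L^3+H_0+Q+O(\lambda H_0+\lambda^3L^3). \tag{15}$$

Let $H_g=\sum_kg(e_k)c_k^\dagger c_k$, where either $g(e)=e$ or
$$g(e)=(1-K^{-1})\,e-\tfrac12\min(e,\lambda). \tag{16}$$
In both cases $g(e)\ge e/4$.

**Lemma 3.** *The lowest eigenvalue of $H_g+Q$ is $L^3[\mathcal E_{BG}+O(\omega)]$. This holds on the whole low Fock space and on its $N$-particle subspace.*

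*Proof.* We integrate over a coupling constant, and compute the derivative of the energy from the stationarity of the exact ground state.

*(a) Products of annihilation operators.* For a normalized state $\Psi$, set
$$\eta=\lambda^2+\langle H_0\rangle/L^3,\qquad\|X\|_\Psi^2=L^{-3}\int dx\,\|X(x)\Psi\|^2 .$$
Let $c,c'$ denote translates of $b$ or $h$. Equation (13) gives $\|c\|_\Psi^2\lesssim\eta/\lambda$.

Put $\delta_j=2^j\lambda$, and cut each field into the $O(\Gamma)$ shells $e_k\le\delta_0$ and $\delta_{j-1}<e_k\le\delta_j$. Shell $j$ has $\|c_j\|_\Psi^2\lesssim\eta/\delta_j$. Since $\delta_j\lesssim K^2$, the sum of the shells up to $j$ has squared operator norm $\lesssim K\delta_j$. In each term of $cc'$ we let the field in the higher shell act first. This yields
$$\|c\|_\Psi\lesssim(\eta/\lambda)^{1/2},\qquad\|cc'\|_\Psi\lesssim\Gamma(K\eta)^{1/2}. \tag{17}$$

Each term of $Q$ is $\frac12\int dz\,w(z)\int dx$ of a normal-ordered product of four fields at $x$ and $x+z$. Let $A$ be the term $hhbb$ with four annihilation operators. Any product of three annihilation operators in $Q$ contains an $h$, so it also obeys the second bound in Eq. (17). The Cauchy-Schwarz inequality gives
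$$|\langle A\rangle|\lesssim\|w\|_1\,\Gamma(K\eta)^{1/2}L^3,\qquad|\langle Q-A-A^\dagger\rangle|\lesssim\|w\|_1\,\Gamma(K/\lambda)^{1/2}\eta L^3. \tag{18}$$
The terms with two annihilation operators contribute $\|w\|_1\Gamma^2K\eta L^3$, which is covered by the second bound.

Now let $\Psi$ be a ground state of $H_g+tQ$ in either space, with $0\le t\le1$ and energy $E(t)$. Comparison with $\Omega$ gives $E(t)\le0$, so $\langle H_0\rangle\le4|\langle Q\rangle|$. Equation (18) then implies
$$\eta\lesssim\lambda^2K\Gamma^4,\qquad\langle Q\rangle=2\,{\rm Re}\langle A\rangle+O(\omega L^3). \tag{19}$$

*(b) Stationarity.* Put $\tau=1/\lambda$ and
$$A_\sigma=e^{\sigma H_g}Ae^{-\sigma H_g},\qquad B=\int_0^\tau A_\sigma\,d\sigma .$$
Then $[H_g,B]=A_\tau-A$. Since $\langle[H_g+tQ,B]\rangle=0$ in an eigenstate,
$$\langle A\rangle=\langle A_\tau\rangle+t\,\langle[Q,B]\rangle. \tag{20}$$
In $A_\sigma$ each $c_k$ carries a factor $e^{-\sigma g(e_k)}$. Each of its fields therefore has squared norm at most
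$$\nu(\sigma)=L^{-3}\sum_ke^{-\sigma e_k/4}\lesssim\min\{K^3,\ \sigma^{-1}+\sigma^{-3/2}\},\qquad\sigma\le\tau .$$
Thus $\int_0^\tau\nu\,d\sigma\lesssim K$, and $|\langle A_\tau\rangle|\lesssim\|w\|_1\nu(\tau)^2L^3\lesssim\lambda^3\Gamma L^3$.

*(c) The commutator.* By Wick's theorem, $[Q,A_\sigma]$ is a sum of terms with $r=1,\dots,4$ contractions between fields of $A_\sigma$ and creation operators of $Q$. The terms with $r=4$ add up to the number $-\langle\Omega|Ae^{-\sigma H_g}A^\dagger|\Omega\rangle$.

For $r\le3$, fix the two relative coordinates $z,z'$. The expectation of a term then has the form
$$\iint dx\,dx'\ G(x-x')\,\langle X^\dagger(x)\Psi\,|\,Y(x')\Psi\rangle .$$
Here $G$ is a product of $r$ contractions, $X$ is the product of the $4-r$ remaining fields of $Q$, and $Y$ is the product of the $4-r$ remaining annihilation operators of $A_\sigma$.

A single contraction has Fourier multiplier at most $1$ in modulus. Its supremum and its squared $L^2$ norm are both at most $\nu$. Convolution with $G$ therefore has norm at most $\nu^{r-1}$. For $r=1$ this is Plancherel's theorem, and for $r=2,3$ it is a bound on $\|G\|_1$. Also
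$$\|X\|\lesssim K^{3(4-r)/2},\qquad\|Y\|_\Psi\lesssim\nu^{(3-r)/2}(\eta/\lambda)^{1/2}.$$
Since $\nu\lesssim K^3$, each term is $\lesssim K^{9/2}\nu\,(\eta/\lambda)^{1/2}L^3$. Integrating over $z,z',\sigma$ and using Eq. (19), we bound all terms with $r\le3$ by a constant times
$$\|w\|_1^2\,K^{11/2}(\eta/\lambda)^{1/2}L^3\lesssim\lambda^2K^{-3/2}\Gamma^4L^3\lesssim\omega L^3 .$$

Equations (19) and (20) now give
$$\langle Q\rangle=-2t\,\mathcal SL^3+O(\omega L^3),\qquad\mathcal S=L^{-3}\int_0^\tau\langle\Omega|Ae^{-\sigma H_g}A^\dagger|\Omega\rangle\,d\sigma .$$
The function $E(t)$ is concave, $E(0)=0$, and $E'(t)=\langle Q\rangle$ almost everywhere. Hence $E(1)=-\mathcal SL^3+O(\omega L^3)$.

*(d) The constant.* As $L\to\infty$, the Riemann sum $\mathcal S$ converges to
$$\frac14\int\frac{d^3k_1d^3k_2d^3k_3}{(2\pi)^9}\,[V(q)-V(q')]^2\,\frac{1-e^{-\tau\Delta_g}}{\Delta_g},\qquad\Delta_g=\sum_{i=1}^4g(e_{k_i}).$$
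Here $k_1,k_2$ lie inside the ellipsoid, and $k_3,k_4$ lie outside it with $|k_3|,|k_4|\le K$. With $\Delta=\sum_ie_{k_i}$ we have $0\le\Delta-\Delta_g\le\Delta/K+(\lambda\Delta)^{1/2}$ and $\Delta_g\ge\Delta/4$. Therefore
$$\frac{1-e^{-\tau\Delta_g}}{\Delta_g}=\frac{1+O(K^{-1})}\Delta+O(\lambda^{1/2}\Delta^{-3/2}).$$
At fixed $q$, or at fixed $q'$, the integrals of $\Delta^{-1}$ and $\Delta^{-3/2}$ over $k_1,k_2$ are uniformly bounded, because $\Delta\ge e_{k_1}+e_{k_2}$. The last term thus contributes $O(\lambda^{5/2}K^3)$.

The substitution $k\to M^{-1/2}k$ has unit Jacobian. It turns the ellipsoid into the ball and $\Delta$ into $2q\cdot q'$. By Eq. (14), replacing $V(M^{-1/2}q)$ with $V_0(q)$ costs $O(\lambda^3K^3)$. Finally, $|q-q'|\le2$, so the integrand is $O(\lambda^2|q|^{-4})$ at large $q$. Removing the cutoff costs $O(\lambda^2/K)$. All these errors are $O(\omega)$, and so $\mathcal S=-\mathcal E_{BG}+O(\omega)$. ∎

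## V. Bounds on the ground-state energy

*Lower bound.* We combine Eq. (10), Lemma 2 and Eq. (15). We use
$$N_<-N=-N_>,\qquad\mu_0N_>\le T_>/4,\qquad N_1\le H_0,\qquad C\lambda K^3\le1/K .$$
On $N$-particle states this gives
$$H\ge\mathcal E_{HF}L^3+(1-K^{-1})H_0+Q+\tfrac14T_>-C\omega L^3 .$$
Lemma 3 on the whole low Fock space, with the choice (16), yields
$$H\ge(\mathcal E-C\omega)L^3+\tfrac12\sum_{|k|\le K}\min(e_k,\lambda)\,c_k^\dagger c_k+\tfrac14T_> . \tag{21}$$
This proves the lower bound in Eq. (7).

*Upper bound.* It suffices to treat hard spheres. Let $E_h(N')$ be their ground-state energy for $N'\le N$ particles in the same box, and let $U$ be their total interaction energy. Equation (10) and Lemma 1 give $U\ge-T/4-C\lambda^4N'$. Hence $E_h(N')\ge-C\lambda^4N$.

For $N'\ge N/2$ the Pauli principle gives $T\gtrsim N'$, so $T+2U\ge0$. Tracing out one particle of the ground state then shows that
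$$E_h(N'-1)\le E_h(N')-\langle T+2U\rangle/N'\le E_h(N'). \tag{22}$$

Let $\Phi$ be an $N$-particle ground state of $H_0+Q$. By Eqs. (15) and (19) and Lemma 3,
$$\langle T+W+E_b\rangle_\Phi\le(\mathcal E+C\omega)L^3. \tag{23}$$
The state $\Phi$ violates the hard-core condition, so we remove the particles that have a close neighbor.

Let $d_i$ be the distance from particle $i$ to its nearest neighbor. Let $\alpha_i$ equal $\pi/2$ for $d_i\le R$, vanish for $d_i\ge2R$, and be linear in between. For each subset $S$ of retained particles, define
$$\xi_S=\prod_{i\in S}\cos\alpha_i\prod_{i\notin S}\sin\alpha_i .$$
Then
$$\sum_S\xi_S^2=1,\qquad\sum_S|\nabla\xi_S|^2=\sum_i|\nabla\alpha_i|^2\lesssim Z_{2R}/R^2 .$$
With the other coordinates fixed, $\xi_S\Phi$ is an antisymmetric hard-sphere wave function of the particles in $S$. Let $\mathbb E$ denote the average over positions and subsets with weight $|\xi_S\Phi|^2$. We apply the IMS localization formula [16], drop the kinetic energy of the removed particles, and use Eq. (9):
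$$\mathbb E\,E_h(|S|)\le\langle T\rangle_\Phi+E_b+\mathbb E\,[W(S)+W_{\Lambda,\infty}(S)]+CR^{-2}\langle Z_{2R}\rangle_\Phi. \tag{24}$$
Here $W(S)$ and $W_{\Lambda,\infty}(S)$ contain only the pairs within $S$.

Since $\Phi$ contains only low momenta, its two- and three-particle densities obey
$$\rho_2(x,x')\lesssim K^8|x-x'|^2,\qquad\rho_3(x,x',x'')\lesssim K^{11}|x-x'|^2 .$$
Thus $\langle Z_{2R}\rangle_\Phi\lesssim R^5K^8L^3$, and the last term of Eq. (24) is $O(\lambda^3K^8L^3)=O(\omega L^3)$. Every removed particle has a neighbor within $2R$. For any bounded function $f$ it follows that
$$\mathbb E\sum_{i\notin S}\sum_j|f(x_i-x_j)|\lesssim\big(\|f\|_\infty+K^3\|f\|_1\big)R^5K^8L^3. \tag{25}$$
Taking $f=w$, with $\|w\|_\infty\lesssim\lambda/R^3$, gives $\mathbb E\,W(S)\le\langle W\rangle_\Phi+C\omega L^3$.

It remains to bound the long-range tail. Let $y(x)$ have Fourier coefficients $\chi(\Lambda|q|)$, so that $\|y\|_1\lesssim1$ and $\|y\|_\infty\lesssim\lambda^3$. Let $\rho_q=\sum_ie^{iq\cdot x_i}$, and let $\rho'_q$ be the same sum over the removed particles. Then
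$$W_{\Lambda,\infty}(S)\le\frac{C\lambda}{L^3}\sum_{q\ne0}\chi(\Lambda|q|)\big(|\rho_q|^2+|\rho_q'|^2\big).$$
The average of the $\rho'$ term is $O(\omega L^3)$, by Eq. (25) with $f=y$. For the other term we use
$$\frac1{L^3}\sum_{q\ne0}\chi(\Lambda|q|)\,|\rho_q|^2=Ny(0)+2\sum_{i<j}y(x_i-x_j)-\frac{N^2}{L^3}.$$
We Wick-order the pair sum as in Sec. IV. In the state $\Phi$ the Hartree terms cancel $N^2/L^3$ exactly. The exchange terms and $Ny(0)$ are $O(\lambda^3L^3)$. This leaves the operator $Q_y$, defined like $Q$ with $y$ in place of $w$. Equations (18) and (19) give
$$|\langle Q_y-A_y-A_y^\dagger\rangle_\Phi|\lesssim\lambda K^{-6}\Gamma^5L^3 .$$

To bound $A_y$, split $y$ into dyadic pieces $y_p$ with $p\ge\lambda$, the lowest piece containing all $|q|\lesssim\lambda$. Then $\|y_p\|_1\lesssim(\lambda/p)^3$. In $A_y$ the transferred momentum connects a hole to a particle. For $p\le1$ all four fields thus have $e_k\lesssim p$, and the product of their norms is $\lesssim p^2$. For $p>1$ this product is $\lesssim K^3$. Summing over $p$ gives $\|A_y\|\lesssim\lambda^2L^3$. Including the prefactor $\lambda$, we obtain $\mathbb E\,W_{\Lambda,\infty}(S)\le C\omega L^3$.

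Equations (23) and (24) now give $\mathbb E\,E_h(|S|)\le(\mathcal E+C\omega)L^3$. Let $N/2\le N'\le(1-\omega)N$. By Markov's inequality, the probability $P$ that $|S|<N'$ satisfies
$$P\lesssim R^5K^8/\omega\lesssim\lambda^2K^{-6}.$$
Equation (22) and the lower bound on $E_h$ give $(1-P)E_h(N')\le\mathbb E\,E_h(|S|)+C\lambda^4N$. Hence
$$E_h(N')\le(\mathcal E+C\omega)L^3 .$$
To reach a prescribed density, we apply this construction at a density higher by a factor $1+2\omega$. This changes $\mathcal E$ by $O(\omega)$ and leaves $a_d/r_c$ fixed. The upper bound in Eq. (7) follows.

*Momentum distribution.* The upper bound and Eq. (21) show that any ground state satisfies
$$\sum_{|k|\le K}\min(e_k,\lambda)\langle c_k^\dagger c_k\rangle+\langle T_>\rangle\lesssim\omega L^3 .$$
Take $\delta=\omega^{1/2}=\lambda^{31/30}$, and use Eq. (13) for the modes with $e_k\le\delta$. Then
$$\sum_k\big|\langle a_k^\dagger a_k\rangle-1_{\mathcal F}(k)\big|=\langle\mathcal N+N_>\rangle\lesssim(\delta+\omega/\delta)L^3\lesssim\lambda^{31/30}L^3 .$$
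The set $\mathcal F$ differs from the ellipsoid by $o(N)$ momenta. This proves Eq. (8) and completes the proof of the theorem. ∎

## VI. Conclusion

We have proved that the HF and BG energies together give the leading interaction energy of a dilute dipolar Fermi gas in the thermodynamic limit. The coefficient, Eq. (6), is the same for all admissible cores and for axial and biaxial interactions. It agrees with the numerical result of Ref. [7] and corrects that of Ref. [5]. The HF deformation of the Fermi sea also holds in the true ground state. Since the lower bound applies to every state, pairing or density modulation can lower the energy only within the error of Eq. (7).

The exponent $1/15$ is not expected to be optimal, and we have not evaluated $c_0$. Some restriction on $a_d/r_c$ is needed, because for $a_d\gg r_c$ the attraction binds pairs. The metastable gas in that regime, the collapse density and the trapped gas are not covered by the theorem.
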